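\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\theoremstyle{definition}
\newtheorem{nn}{}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\muh}{\mu_{\mathrm{hyp}}}
\newcommand{\dist}{\mathrm{dist}_{\mathrm{hyp}}}
\newcommand{\Sym}{\mathrm{Sym}^{2}}

\begin{document}

\title{Optimal moment bounds for \\ individual cusp forms of higher weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $f$ be an $L^{2}$-normalized Hecke cusp form of weight $k$ for $\mathrm{PSL}_{2}(\mathbb{Z})$, and let $F(z)=\mathrm{Im}(z)^{k/2}f(z)$. Xia proved that $\sup|F|=k^{1/4+o(1)}$. We show that for $p\geq12$ the sum of $|F|^{p}$ over any $k^{-1/2}$-separated set is $O(k^{p/4+\eps})$, so the whole sum satisfies the same bound as a single term. This is optimal, and it determines the growth exponent of the $L^{p}$-norm of every eigenform with respect to the Bergman measure. The same holds for $p\geq6$, apart from $O(\log\log K)$ eigenforms of weight at most $K$. The case $p=4$, which we do not reach, is the $L^{4}$-norm problem.
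\end{abstract}

\section{Introduction}

\begin{nn}\label{1.1}
\textbf{Statement of results.}
Let $\Gamma=\mathrm{PSL}_{2}(\mathbb{Z})$ and $M=\Gamma\backslash\mathbb{H}$. For even $k$, let $\mathcal{B}_{k}$ be an orthonormal basis of Hecke eigenforms in the space of cusp forms of weight $k$. For $f\in\mathcal{B}_{k}$ we write $F(z):=y^{k/2}f(z)$, where $z=x+iy$, and we put
\begin{align*}
S_{k}(z):=\sum_{f\in\mathcal{B}_{k}}|F(z)|^{2},\qquad\mu_{k}:=\frac{S_{k}\,\muh}{|\mathcal{B}_{k}|}.
\end{align*}
The probability measure $\mu_{k}$ is the Bergman measure of weight $k$. Friedman, Jorgenson, and Kramer \cite{FJK} proved $S_{k}=O(k^{3/2})$. They showed that the exponent is optimal by the argument of Xia \cite{Xia}, who had found that $\sup|F|=k^{1/4+o(1)}$ for each eigenform.

Neither bound says how often one eigenform can be large. The function $|F|$ varies on the scale $k^{-1/2}$, so we call $Z\subseteq M$ \emph{separated} if its points are at mutual distance at least $k^{-1/2}$. Such a set can have of the order of $k$ points in a fixed compact region. Our main result is the following.

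\emph{Let $p\geq12$ and $\eps>0$. For every $k$, every $f\in\mathcal{B}_{k}$, and every separated set $Z$, we have
\begin{align}
\label{1}
\sum_{z\in Z}|F(z)|^{p}=O_{p,\eps}\big(k^{p/4+\eps}\big).
\end{align}
For $p\geq6$, the bound \eqref{1} holds outside a set of eigenforms which has $O_{p,\eps}(1)$ members in each range $K\leq k\leq K^{2}$.}

There are of the order of $K^{2}$ eigenforms of weight at most $K$, and $O_{p,\eps}(\log\log K)$ of them are excluded in the second statement. Whenever \eqref{1} holds, we obtain
\begin{align}
\label{2}
k^{p/4-1-\eps}\ll\int_{M}|F|^{p}\,\mu_{k}\ll k^{p/4-1+\eps}\qquad\text{and}\qquad\int_{M}|F|^{p}\,\muh\ll k^{p/4-1+\eps}.
\end{align}
The exponent in \eqref{1} is optimal, and \eqref{1} is false for $2\leq p<4$. For $p=4$ it is equivalent to the conjectured bound $\|F\|_{4}\ll k^{\eps}$. We leave open the range $4\leq p<6$, and the removal of the exceptional set for $6\leq p<12$.
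\end{nn}

\begin{nn}\label{1.2}
\textbf{Related results.}
Blomer, Khan, and Young \cite{BKY} proved $\|F\|_{4}^{4}\ll k^{1/3+\eps}$. With Xia's theorem this gives \eqref{1} for $p\geq4$ with an extra factor $k^{1/3}$. Such an interpolation loses the same power of $k$ however large $p$ is, and to our knowledge \eqref{1} was not known unconditionally for any finite $p$. For example, it allowed $k^{1/3}$ separated points with $|F|=k^{1/4+o(1)}$, where \eqref{1} allows only $k^{o(1)}$. Zenz \cite{Zenz} proved $\|F\|_{4}\ll1$ under the generalized Riemann hypothesis. The last bound in \eqref{2} is not expected to be optimal: $\muh$ gives less weight to the cusp than $\mu_{k}$ does, and the lower bound from the cusp in \cite{BKY} is $k^{p/4-3/2-\eps}$. For other work on $L^{p}$-norms of holomorphic cusp forms see \cite{HanHuang}, and for Maass forms see \cite{HK}, \cite{Ki}, and \cite{HouHuang}.

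The case $p=12$ is related to Xia's bound as Heath-Brown's twelfth moment of the zeta function \cite{HB} is related to Weyl's bound. Our proof starts, as in \cite{BKY}, from the expansion of $f^{2}$ in eigenforms $g$ of weight $2k$. We sort these by the size of $L(1/2,g)$; a similar use of large values occurs in \cite{HK}. The new point is that the cubic moment of Peng \cite{Peng} and the pointwise fourth moment of Khayutin and Steiner \cite{KS} make each piece smaller in sup-norm as its $L^{2}$-bound grows. The two effects cancel exactly at $p=12$.

For $p=6$ we apply the amplifier of Iwaniec and Sarnak \cite{IS} at all large values at once, in the manner of Hal\'asz and Montgomery. We must then count Hecke correspondences between the points of an arbitrary separated set. The inversion formula for Siegel's theta function replaces correspondences of degree $N$ by those of degree $k/N$, and this is the source of the saving. The amplifier needs a lower bound for Hecke eigenvalues on average, a difficulty already noted in \cite{IS}. We obtain it from a zero density theorem, which accounts for the exceptional set.
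\end{nn}

\begin{nn}\label{1.3}
\textbf{Outline of the paper.}
Section~2 fixes notation and states the results we quote. Section~3 contains the count of Hecke correspondences, and section~4 treats points high in the cusp. We prove \eqref{1} for $p\geq12$ in section~5 and for $p\geq6$ in section~6. In section~7 we deduce \eqref{2} and prove the assertions on optimality.
\end{nn}

\section{Background material}

\begin{nn}\label{2.1}
\textbf{Hyperbolic metric.}
We write $\muh=y^{-2}\,\mathrm{d}x\,\mathrm{d}y$; norms and inner products refer to this measure. We put
\begin{align*}
u(z,w):=\frac{|z-w|^{2}}{4\,\mathrm{Im}(z)\,\mathrm{Im}(w)}=\sinh^{2}\big(\dist(z,w)/2\big).
\end{align*}
Points of $M$ are represented in the standard fundamental domain, and their imaginary part there is their \emph{height}. Throughout, $k$ is large, and $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\eps$, on $p$, and on the parameter $\eta$ of section~6.

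Let $B(z)\subseteq\mathbb{H}$ be the open ball of radius $k^{-1/2}/2$ about a point $z$ of height $y$, and let $D(z)$ be its image in $M$. The map $B(z)\to D(z)$ has multiplicity $O(1+y/\sqrt{k})$, and for $z$ in a separated set the sets $D(z)$ are disjoint.

Let $\Phi=y^{\kappa/2}\phi$, where $\phi$ is a cusp form of weight $\kappa\in\{k,2k\}$. In a disc coordinate $\zeta$ centered at $z$, the function $|\Phi|$ is the modulus of a holomorphic function times $(1-|\zeta|^{2})^{\kappa/2}$. The latter factor is $\asymp1$ on $B(z)$. Hence, by subharmonicity, we have for $p\geq1$
\begin{align}
\label{3}
|\Phi(z)|^{p}\ll\big(k+y\sqrt{k}\big)\int_{D(z)}|\Phi|^{p}\,\muh.
\end{align}
\end{nn}

\begin{nn}\label{2.2}
\textbf{Hecke eigenforms.}
On square-integrable functions with $\Phi(\gamma z)=((cz+d)/|cz+d|)^{k}\Phi(z)$ for $\gamma\in\Gamma$, and likewise in weight $0$, the Hecke operators are given by
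\begin{align*}
T_{n}\Phi(z):=\frac{1}{\sqrt{n}}\sum_{ad=n}\ \sum_{b\bmod d}\Phi\Big(\frac{az+b}{d}\Big).
\end{align*}
They are bounded and self-adjoint, and $|T_{n}\Phi|\leq T_{n}|\Phi|$. For distinct primes $\ell,\ell'$ we have $T_{\ell}T_{\ell'}=T_{\ell\ell'}$ and $T_{\ell}^{2}=T_{\ell^{2}}+1$.

For $f\in\mathcal{B}_{k}$ we have $T_{n}F=\lambda_{f}(n)F$. The eigenvalue $\lambda_{f}(n)$ is real, and by Deligne's theorem its modulus is at most the number of divisors of $n$. The Fourier expansion $F(z)=\sum_{n\geq1}c_{n}(y)e^{2\pi inx}$ satisfies
\begin{align}
\label{4}
|c_{n}(y)|^{2}=\frac{2\pi^{2}\lambda_{f}(n)^{2}}{L(1,\Sym f)}\,y\,\omega_{k}(4\pi ny),\qquad\omega_{k}(v):=\frac{v^{k-1}e^{-v}}{(k-1)!},
\end{align}
and $k^{-\eps}\ll L(1,\Sym f)\ll k^{\eps}$; see \cite{HL} and \cite{Xia}. Stirling's formula gives an absolute constant $c>0$ such that
\begin{align}
\label{5}
\omega_{k}(v)\ll k^{-1/2}e^{-c|v-k|/\sqrt{k}}\quad(v>0),\qquad\omega_{k}(v)\asymp k^{-1/2}\quad\big(|v-k|\leq\sqrt{k}\big).
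\end{align}
\end{nn}

\begin{nn}\label{2.3}
\textbf{Averages in weight $2k$.}
Let $f\in\mathcal{B}_{k}$. For $g\in\mathcal{B}_{2k}$ put $G(z):=y^{k}g(z)$. The central values $L(1/2,g)$ and $L(1/2,\Sym f\times g)$ are non-negative by \cite{KZ} and \cite{Lapid}. Watson's formula \cite{Watson}, in the form used in \cite{BKY}, and the bounds for symmetric square $L$-functions at $1$ give
\begin{align}
\label{6}
|\langle F^{2},G\rangle|^{2}\ll k^{-1+\eps}\,L(1/2,g)\,L(1/2,\Sym f\times g).
\end{align}
We use the following three estimates:
\begin{align}
\label{7}
\sum_{g\in\mathcal{B}_{2k}}L(1/2,\Sym f\times g)&\ll k^{1+\eps},\\
\label{8}
\sum_{g\in\mathcal{B}_{2k}}L(1/2,g)^{3}&\ll k^{1+\eps},\\
\label{9}
\sum_{g\in\mathcal{B}_{2k}}|G(z)|^{4}&\ll k^{1+\eps}\qquad\text{for $z$ of height at most $k^{1/12}$}.
\end{align}
The first is the mean value theorem of \cite{BKY} (Theorem~1.4). The second is due to Peng \cite{Peng}; see also \cite{Frolenkov}. The third is a special case of Theorem~1.1 of \cite{KS}.
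\end{nn}

\begin{nn}\label{2.4}
\textbf{Spectral expansions.}
The orthogonal complement of the constants in $L^{2}(M)$ decomposes into Hecke--Maass cusp forms and Eisenstein series. Each has Laplace eigenvalue $1/4+t^{2}$ with $t$ real, and its Hecke eigenvalues satisfy
\begin{align}
\label{10}
\sum_{n\leq X}|\lambda(n)|\ll X^{1+\eps}(1+|t|)^{\eps}\qquad(X\geq1).
\end{align}
For cusp forms this follows from Iwaniec's mean square bound \cite{Iwaniec}, and for Eisenstein series from the divisor bound.

For $r\geq1$, let $\mathcal{K}_{r}$ be the invariant integral operator with kernel $e^{-ru(z,w)}$ on $\mathbb{H}$. It acts on the constants by $4\pi/r$, and on the above eigenfunctions by a scalar $h_{r}(t)$ with $|h_{r}(t)|\leq4\pi/r$. Up to sign, the Laplacian of the kernel is $(u(u+1)r^{2}-(2u+1)r)e^{-ru}$, which has $L^{1}$-norm $O(1)$. Thus also $h_{r}(t)\ll(1+t^{2})^{-1}$, and therefore
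\begin{align}
\label{11}
h_{r}(t)\ll r^{-1+\eps}(1+|t|)^{-2\eps}.
\end{align}
\end{nn}

\begin{nn}\label{2.5}
\textbf{Zeros near $1$.}
By the log-free density theorem of \cite{BTZ}, there is an absolute constant $C$ with the following property. For $1/2\leq\sigma\leq1$ and $Q\geq2$, the $L$-functions of the cuspidal representations of $\mathrm{PGL}_{3}$ over $\mathbb{Q}$ of analytic conductor at most $Q$ have together $O(Q^{C(1-\sigma)})$ zeros with $\mathrm{Re}(\rho)\geq\sigma$ and $|\mathrm{Im}(\rho)|\leq1$.

For $f\in\mathcal{B}_{k}$, the representation $\Sym f$ is cuspidal by \cite{GJ}, and its analytic conductor is $O(k^{2})$. It determines $f$ up to a twist by \cite{Ram}, so distinct eigenforms of level one have distinct symmetric squares. Consequently, for each $A\geq1$, only $O_{A}(1)$ eigenforms with $K\leq k\leq K^{2}$ have a zero of $L(s,\Sym f)$ in the disc $|s-1|\leq A/\log k$.
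\end{nn}

\section{Theta kernel analysis}

For $z,w\in\mathbb{H}$ and a real matrix $\gamma=\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)$, put
\begin{align*}
\alpha(\gamma):=\frac{|c\bar{z}w+d\bar{z}-aw-b|^{2}}{4\,\mathrm{Im}(z)\,\mathrm{Im}(w)},\qquad\beta(\gamma):=\frac{|czw+dz-aw-b|^{2}}{4\,\mathrm{Im}(z)\,\mathrm{Im}(w)}.
\end{align*}
These are non-negative quadratic forms of rank two. Let $\sigma_{z}=y^{-1/2}\big(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\big)$, and let $\|\cdot\|$ be the Euclidean norm on matrices. A direct computation gives
\begin{align}
\label{12}
\alpha-\beta=\det\gamma,\qquad2(\alpha+\beta)=\|\sigma_{z}^{-1}\gamma\sigma_{w}\|^{2},\qquad\beta=n\,u(z,\gamma w)\quad\text{if }\det\gamma=n>0.
\end{align}
For $X,Y>0$, we define
\begin{align*}
\vartheta_{X,Y}(z,w):=\sum_{\gamma\in\mathrm{M}_{2}(\mathbb{Z})}\exp\Big(-\frac{2\pi\alpha(\gamma)}{X}-\frac{2\pi\beta(\gamma)}{Y}\Big).
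\end{align*}

\begin{nn}\label{3.1}
\textbf{Lemma.} \emph{For $N>0$ and $N^{*}:=k/N$, we have}
\begin{align*}
\vartheta_{N,N/k}(z,w)=\frac{N^{2}}{k}\,\vartheta_{N^{*},N^{*}/k}(z,-\bar{w}).
\end{align*}
\begin{proof}
The lattice $\mathrm{M}_{2}(\mathbb{Z})$ is self-dual for the pairing $\det(\gamma+\gamma')-\det\gamma-\det\gamma'$. Choose real coordinates with $2\alpha=x_{1}^{2}+x_{2}^{2}$ and $2\beta=x_{3}^{2}+x_{4}^{2}$. By \eqref{12}, the pairing becomes $x_{1}x_{1}'+x_{2}x_{2}'-x_{3}x_{3}'-x_{4}x_{4}'$, and the lattice has covolume one. Poisson summation gives $\vartheta_{X,Y}=XY\,\vartheta_{1/X,1/Y}$. Replacing $(a,c,w)$ by $(-a,-c,-\bar{w})$ interchanges $\alpha$ and $\beta$, so $\vartheta_{X,Y}(z,w)=\vartheta_{Y,X}(z,-\bar{w})$. The lemma follows from these two identities.
\end{proof}
\end{nn}

\begin{nn}\label{3.2}
\textbf{Proposition.} \emph{Let $Z$ be a separated set of $R$ points of height at most $k^{1/6}$, and let $\sqrt{k}\leq N\leq k$. Let $I(N)$ be the number of triples $(z,w,\gamma)\in Z\times Z\times\mathrm{M}_{2}(\mathbb{Z})$ with $0<\det\gamma\leq N$ and $\dist(z,\gamma w)\leq k^{-1/2}$. Then}
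\begin{align*}
I(N)\ll k^{\eps}\Big(\frac{R^{2}N^{2}}{k}+R\sqrt{kN}\Big).
\end{align*}
\begin{proof}
By \eqref{12}, each such triple has $\alpha\ll N$ and $\beta\ll N/k$. So $I(N)$ is at most a constant times the sum of $\vartheta_{N,N/k}$ over $Z\times Z$. The reflected set $Z':=\{-\bar{w}\,|\,w\in Z\}$ is separated and has the same heights as $Z$. By Lemma~\ref{3.1}, it suffices to prove
\begin{align}
\label{13}
\sum_{z\in Z}\sum_{w\in Z'}\vartheta_{N^{*},N^{*}/k}(z,w)\ll k^{\eps}\big(R^{2}+R\,(N^{*})^{3/2}\big),\qquad1\leq N^{*}\leq\sqrt{k}.
\end{align}

The zero matrix contributes $R^{2}$. If $\gamma\neq0$ and $\det\gamma\leq0$, then $\beta\geq\alpha$. Since $\|\sigma_{z}\|$ and $\|\sigma_{w}^{-1}\|$ are $O(k^{1/12})$, we get $\beta\gg k^{-1/3}\|\gamma\|^{2}$, and so $k\beta/N^{*}\gg k^{1/6}\|\gamma\|^{2}$. These matrices contribute $O(R^{2})$.

For $n\geq1$ put $r_{n}:=k\min(1,n/N^{*})$, so that $1\leq r_{n}\leq k$. A matrix of determinant $n$ contributes at most
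\begin{align*}
e^{-2\pi n/N^{*}}\,e^{-2\pi r_{n}u(z,\gamma w)}.
\end{align*}
For $z'\in B(z)$ and $w'\in B(w)$, the triangle inequality gives $u(z',\gamma w')\leq2\pi\,u(z,\gamma w)+O(1/k)$. Hence
\begin{align*}
e^{-2\pi r_{n}u(z,\gamma w)}\ll k^{2}\int_{B(z)}\int_{B(w)}e^{-r_{n}u(z',\gamma w')}\,\muh(w')\,\muh(z').
\end{align*}
Let $\chi$ be the sum of the indicator functions of all $\Gamma$-translates of the balls $B(z)$ with $z\in Z$, and define $\chi'$ from $Z'$ in the same way. By \ref{2.1}, these functions on $M$ are $O(1)$. Their integrals and their squared $L^{2}$-norms are therefore $O(R/k)$. After unfolding, the matrices of positive determinant contribute
\begin{align}
\label{14}
\ll k^{2}\,\langle\mathcal{D}\chi,\chi'\rangle,\qquad\text{where}\quad\mathcal{D}:=\sum_{n\geq1}e^{-2\pi n/N^{*}}\sqrt{n}\;T_{n}\,\mathcal{K}_{r_{n}}.
\end{align}

We have $1/r_{n}\leq(1+N^{*}/n)/k$. On the constants, $\sqrt{n}\,T_{n}$ acts by the sum of the divisors of $n$, so $\mathcal{D}$ acts by $O(k^{-1+\eps}(N^{*})^{2})$. By \eqref{10}, \eqref{11}, and partial summation, its eigenvalues on the rest of the spectrum are
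\begin{align*}
\ll k^{-1+\eps}(1+|t|)^{-2\eps}\sum_{n\geq1}e^{-2\pi n/N^{*}}\sqrt{n}\,\Big(1+\frac{N^{*}}{n}\Big)|\lambda(n)|\ll k^{-1+2\eps}(N^{*})^{3/2}.
\end{align*}
Thus \eqref{14} is $\ll k^{\eps}(R^{2}(N^{*})^{2}/k+R\,(N^{*})^{3/2})$. As $(N^{*})^{2}\leq k$, this proves \eqref{13}.
\end{proof}
\end{nn}

\section{Bounds near the cusp}

\begin{nn}\label{4.1}
\textbf{Lemma.} \emph{Let $f\in\mathcal{B}_{k}$. For $1/2\leq y\leq2k$ and $1\leq Y\leq k$, we have
\begin{align}
\label{15}
|F(z)|^{2}\ll k^{\eps}\Big(\frac{\sqrt{k}}{y}+\frac{y}{\sqrt{k}}\Big),\qquad\int_{Y}^{\infty}\!\int_{0}^{1}|F|^{2}\,\muh\ll\frac{k^{\eps}}{Y}.
\end{align}
For $y\geq k$, we have $|F(z)|\ll e^{-c'y/\sqrt{k}}$ with an absolute constant $c'>0$. In particular, $\sup|F|\ll k^{1/4+\eps}$.}
\begin{proof}
The pointwise bounds are proved as in \cite{Xia}. By \eqref{4} and \eqref{5},
\begin{align}
\label{16}
|c_{n}(y)|\ll(kn)^{\eps}\,y^{1/2}k^{-1/4}\exp\Big(-\frac{c\,|4\pi ny-k|}{2\sqrt{k}}\Big).
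\end{align}
The sum over $n$ is $\ll k^{\eps}y^{1/2}k^{-1/4}(1+\sqrt{k}/y)$, which gives the first bound. For $y\geq k$ we have $4\pi ny-k\geq ny$, which gives the exponential decay.

Next, $\omega_{k}(v)/v=\omega_{k-1}(v)/(k-1)$ and $\int_{0}^{\infty}\omega_{k-1}(v)e^{v/k}\,\mathrm{d}v=(1-1/k)^{1-k}\leq e$. By Parseval's identity, the integral in \eqref{15} is
\begin{equation*}
\ll\sum_{n\geq1}(kn)^{\eps}\int_{4\pi nY}^{\infty}\omega_{k}(v)\,\frac{\mathrm{d}v}{v}\ll\frac{1}{k}\sum_{n\geq1}(kn)^{\eps}e^{-4\pi nY/k}\ll\frac{k^{2\eps}}{Y}.\qedhere
\end{equation*}
\end{proof}
\end{nn}

\begin{nn}\label{4.2}
\textbf{Proposition.} \emph{Let $p\geq2$ and $f\in\mathcal{B}_{k}$. Then \eqref{1} holds for every separated set $Z$ whose points have height at least $k^{1/p}$.}
\begin{proof}
Let $Z_{Y}$ be the set of points of $Z$ with height in $[Y,2Y)$. For $Y\geq k$ it has $O(\sqrt{k})$ elements, and Lemma~\ref{4.1} shows that all these heights together contribute $O(1)$. For $k^{1/p}\leq Y\leq k$, the bounds \eqref{3} and \eqref{15} give
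\begin{align*}
\sum_{z\in Z_{Y}}|F(z)|^{p}\leq\max_{Z_{Y}}|F|^{p-2}\sum_{z\in Z_{Y}}|F(z)|^{2}\ll k^{\eps}\Big(\frac{\sqrt{k}}{Y}+\frac{Y}{\sqrt{k}}\Big)^{p/2-1}\Big(\frac{k}{Y}+\sqrt{k}\Big).
\end{align*}
If $Y\leq\sqrt{k}$, this is $\ll k^{p/4+1/2+\eps}\,Y^{-p/2}\leq k^{p/4+\eps}$. If $\sqrt{k}\leq Y\leq k$, both parentheses are $O(\sqrt{k})$, and we get the same bound. There are $O(\log k)$ dyadic values of $Y$ to consider.
\end{proof}
\end{nn}

\section{Bounds for all eigenforms}

\begin{nn}\label{5.1}
\textbf{Theorem.} \emph{For $p\geq12$, the bound \eqref{1} holds for every $f\in\mathcal{B}_{k}$ and every separated set $Z$.}
\begin{proof}
Since $\ell^{p}$-norms decrease with $p$, we may take $p=12$. By Proposition~\ref{4.2}, we may assume that the points of $Z$ have height at most $k^{1/12}$.

Let $W$ run through $1,2,4,\ldots$. Let $\mathcal{E}_{1}$ consist of the $g\in\mathcal{B}_{2k}$ with $L(1/2,g)\leq1$. For $W\geq2$, let $\mathcal{E}_{W}$ consist of those with $W/2<L(1/2,g)\leq W$. By \eqref{8} and $|\mathcal{B}_{2k}|\ll k$, only $O(\log k)$ of these sets are non-empty, and
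\begin{align}
\label{17}
|\mathcal{E}_{W}|\ll k^{1+\eps}\,W^{-3}.
\end{align}
As $f^{2}$ is a cusp form of weight $2k$, we have
\begin{align*}
F^{2}=\sum_{W}\Phi_{W},\qquad\Phi_{W}:=\sum_{g\in\mathcal{E}_{W}}\langle F^{2},G\rangle\,G.
\end{align*}
From \eqref{6}, \eqref{7}, and the non-negativity of the central values, we obtain
\begin{align}
\label{18}
\|\Phi_{W}\|_{2}^{2}\ll k^{\eps}\,W.
\end{align}
For $z\in Z$ we apply the Cauchy--Schwarz inequality twice, and then \eqref{9}, \eqref{17}, and \eqref{18}:
\begin{align*}
|\Phi_{W}(z)|^{4}\leq\|\Phi_{W}\|_{2}^{4}\,\Big(\sum_{g\in\mathcal{E}_{W}}|G(z)|^{2}\Big)^{2}\leq\|\Phi_{W}\|_{2}^{4}\;|\mathcal{E}_{W}|\sum_{g\in\mathcal{B}_{2k}}|G(z)|^{4}\ll\frac{k^{2+\eps}}{W}.
\end{align*}
On the other hand, \eqref{3} and \eqref{18} give $\sum_{z\in Z}|\Phi_{W}(z)|^{2}\ll k^{1+\eps}W$. Multiplying the two bounds, we find
\begin{align*}
\sum_{z\in Z}|\Phi_{W}(z)|^{6}\ll k^{3+\eps},
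\end{align*}
uniformly in $W$. The triangle inequality in $\ell^{6}(Z)$ now yields $\sum_{z\in Z}|F(z)|^{12}\ll k^{3+\eps}$.
\end{proof}
\end{nn}

\section{Bounds outside an exceptional set}

Fix $0<\eta<1/100$. In this section $\ell$ and $\ell'$ denote primes. We call $f\in\mathcal{B}_{k}$ \emph{$\eta$-regular} if for every $L\in[k^{1/4},k^{1/2}]$ there is a number $P\in[Lk^{-\eta},L]$ with
\begin{align}
\label{19}
\sum_{P<\ell\leq2P}\lambda_{f}(\ell)^{2}\geq\frac{P}{\log k}.
\end{align}

\begin{nn}\label{6.1}
\textbf{Lemma.} \emph{All but $O_{\eta}(1)$ eigenforms with $K\leq k\leq K^{2}$ are $\eta$-regular.}
\begin{proof}
We may assume that $K$ is large in terms of $\eta$. Let $A=A(\eta)$ be a large constant. By \ref{2.5}, it is enough to show that $f$ is $\eta$-regular when $L(s,\Sym f)$ has no zero with $|s-1|\leq A/\log k$. In this proof the implied constants are absolute.

Write $-L'/L(s,\Sym f)=\sum_{n}\Lambda_{f}(n)n^{-s}$. Then $\Lambda_{f}(\ell)=(\lambda_{f}(\ell)^{2}-1)\log\ell$ and $|\Lambda_{f}(n)|\leq3\Lambda(n)$. There are $O(\log(k(|v|+2)))$ non-trivial zeros $\rho$ with $|\mathrm{Im}(\rho)-v|\leq1$. For $1/\log k\leq r\leq1$, the Hadamard product gives
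\begin{align*}
\sum_{\rho}\mathrm{Re}\,\frac{1}{1+r-\rho}\ll\frac{1}{r}+\log k\ll\log k.
\end{align*}
All terms are positive, so there are $O(r\log k)$ zeros with $|\rho-1|\leq r$. Summing over dyadic $r\geq A/\log k$, we get
\begin{align}
\label{20}
\sum_{\rho}|\rho-1|^{-2}\ll A^{-1}(\log k)^{2}+\log k.
\end{align}

Fix a smooth function $h$ with compact support in $(0,1)$, with $0\leq h\leq1$ and integral $0.9$. Its transform $H(s):=\int h(v)e^{sv}\,\mathrm{d}v$ is $O(|s|^{-2})$ for $\mathrm{Re}(s)\leq0$. Given $L$, put $X:=Lk^{-\eta}$ and $T:=\eta\log k$. Mellin inversion and a shift of the contour to $\mathrm{Re}(s)=-1/2$ give
\begin{align*}
\sum_{n}\frac{\Lambda_{f}(n)}{n}\,h\Big(\frac{\log(n/X)}{T}\Big)=-T\sum_{\rho}X^{\rho-1}H\big((\rho-1)T\big)+O(1)\ll\frac{T}{\eta^{2}A}+\frac{1}{\eta},
\end{align*}
where we used \eqref{20}. Higher prime powers contribute $O(1)$ to the left-hand side. By Mertens' theorem, the same sum with $\log\ell$ in place of $\Lambda_{f}(\ell)$ is $0.9\,T+O(1)$. For $A$ and $k$ large, it follows that
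\begin{align}
\label{21}
\sum_{X<\ell\leq L}\lambda_{f}(\ell)^{2}\,\frac{\log\ell}{\ell}\geq0.8\,T.
\end{align}
Suppose that \eqref{19} fails for all $P\in[X,L]$. As $\log L\leq(\log k)/2$, each dyadic interval then contributes at most $1/2$ to \eqref{21}. The total is at most $T/(2\log2)+1<0.8\,T$, a contradiction.
\end{proof}
\end{nn}

\begin{nn}\label{6.2}
\textbf{Proposition.} \emph{Let $f\in\mathcal{B}_{k}$ satisfy \eqref{19} for some $P$ with $k^{1/4}\leq P\leq\sqrt{k}/2$. Let $Z$ be a separated set of $R\geq1$ points of height at most $k^{1/6}$, on which $|F|\geq V$. Then}
\begin{align*}
RV^{2}\ll k^{\eps}\Big(RP+\frac{k^{3/2}}{P^{2}}\Big).
\end{align*}
\begin{proof}
Let $U$ be the union of the sets $D(z)$ for $z\in Z$. Let $\Psi$ be the function of weight $k$ which equals $F/|F|$ almost everywhere above $U$ and vanishes elsewhere. By \eqref{3} with $p=1$,
\begin{align*}
\langle\Psi,F\rangle=\int_{U}|F|\,\muh\gg\frac{RV}{k}.
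\end{align*}
The operator $\mathcal{A}:=\sum_{P<\ell\leq2P}\lambda_{f}(\ell)\,T_{\ell}$ is self-adjoint, and its eigenvalue on $F$ is the sum in \eqref{19}. Since $\|F\|_{2}=1$, we get
\begin{align}
\label{22}
\Big(\frac{P}{\log k}\cdot\frac{RV}{k}\Big)^{2}\ll|\langle\mathcal{A}\Psi,F\rangle|^{2}\leq\langle\mathcal{A}^{2}\Psi,\Psi\rangle.
\end{align}
The Hecke relations give
\begin{align*}
\mathcal{A}^{2}=\sum_{P<\ell\leq2P}\lambda_{f}(\ell)^{2}+\sum_{P<\ell,\ell'\leq2P}\lambda_{f}(\ell)\lambda_{f}(\ell')\,T_{\ell\ell'}.
\end{align*}
Using $|\lambda_{f}(\ell)|\leq2$ and $|T_{n}\Psi|\leq T_{n}\mathbf{1}_{U}$, we obtain
\begin{align*}
\langle\mathcal{A}^{2}\Psi,\Psi\rangle\ll\frac{PR}{k}+\sum_{P^{2}<n\leq4P^{2}}\langle T_{n}\mathbf{1}_{U},\mathbf{1}_{U}\rangle.
\end{align*}
Now $\sqrt{n}\,\langle T_{n}\mathbf{1}_{U},\mathbf{1}_{U}\rangle$ is at most the sum of the areas of $B(z)\cap\gamma B(w)$, over $z,w\in Z$ and integral $\gamma$ of determinant $n$. Each area is $O(1/k)$, and it is zero unless $\dist(z,\gamma w)\leq k^{-1/2}$. By Proposition~\ref{3.2},
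\begin{align*}
\langle\mathcal{A}^{2}\Psi,\Psi\rangle\ll\frac{PR}{k}+\frac{I(4P^{2})}{Pk}\ll k^{\eps}\Big(\frac{PR}{k}+\frac{R^{2}P^{3}}{k^{2}}+\frac{R}{\sqrt{k}}\Big).
\end{align*}
The first term in parentheses is at most the third, as $P\leq\sqrt{k}$. We insert this into \eqref{22} and multiply by $k^{2}/(RP^{2})$.
\end{proof}
\end{nn}

\begin{nn}\label{6.3}
\textbf{Theorem.} \emph{If $f\in\mathcal{B}_{k}$ is $\eta$-regular, then every separated set $Z$ satisfies
\begin{align*}
\sum_{z\in Z}|F(z)|^{6}\ll k^{3/2+8\eta}.
\end{align*}
Hence, for $p\geq6$ and $\eps>0$, the bound \eqref{1} holds for all but $O_{p,\eps}(1)$ eigenforms with $K\leq k\leq K^{2}$.}
\begin{proof}
By Proposition~\ref{4.2}, we may assume that the points of $Z$ have height at most $k^{1/6}$. Then $\sum_{z\in Z}|F(z)|^{2}\ll k$ by \eqref{3}. So the points with $|F|\leq k^{1/8+2\eta}$ contribute $O(k^{3/2+8\eta})$.

By Lemma~\ref{4.1}, the other points fall into $O(\log k)$ classes $V\leq|F|<2V$ with
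\begin{align*}
k^{1/8+2\eta}\leq V\leq k^{1/4+\eta/2}.
\end{align*}
Let $R$ be the size of one class. The number $L:=V^{2}k^{-2\eta}$ lies in $[k^{1/4+2\eta},k^{1/2-\eta}]$. Since $f$ is $\eta$-regular, \eqref{19} holds for some $P$ with $V^{2}k^{-3\eta}\leq P\leq V^{2}k^{-2\eta}$. This $P$ lies in the range of Proposition~\ref{6.2}, which we apply with $\eps=\eta$:
\begin{align*}
RV^{2}\ll k^{-\eta}RV^{2}+k^{3/2+7\eta}\,V^{-4}.
\end{align*}
For large $k$ the first term is absorbed by the left-hand side, so $RV^{6}\ll k^{3/2+7\eta}$. Summing over the classes proves the first assertion. The second follows from Lemma~\ref{6.1} and the monotonicity of $\ell^{p}$-norms, with $\eta$ small in terms of $p$ and $\eps$.
\end{proof}
\end{nn}

\section{Optimality of the bounds}

\begin{nn}\label{7.1}
\textbf{Corollary.} \emph{If $f\in\mathcal{B}_{k}$ satisfies \eqref{1} for every separated set, then it satisfies both upper bounds in \eqref{2}.}
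\begin{proof}
Take a maximal separated set $\{w_{j}\}$, and let $y_{j}$ be the height of $w_{j}$. The closed balls $C_{j}\subseteq M$ of radius $k^{-1/2}$ about these points cover $M$, and
\begin{align*}
\muh(C_{j})\ll\big(k+y_{j}\sqrt{k}\big)^{-1}.
\end{align*}
Theorem~5.2 of \cite{FJK} and its proof give $S_{k}(z)\ll k+y\sqrt{k}$ at height $y$. Since $|\mathcal{B}_{k}|\asymp k$, each $C_{j}$ has measure $O(1/k)$ for both $\muh$ and $\mu_{k}$.

Let $z_{j}$ be a point where $|F|$ is largest on $C_{j}$. Both integrals in \eqref{2} are then $\ll k^{-1}\sum_{j}|F(z_{j})|^{p}$. For each $j$, only $O(1)$ indices $i$ have $z_{i}$ within distance $k^{-1/2}$ of $z_{j}$. So the family $(z_{j})$ splits into $O(1)$ separated sets, and we apply \eqref{1} to each.
\end{proof}
\end{nn}

\begin{nn}\label{7.2}
\textbf{Optimality of the exponent.}
Let $J\subseteq M$ be the strip $|4\pi y-k|\leq\sqrt{k}$. By \eqref{4} and \eqref{5}, we have $|c_{1}(y)|\gg k^{1/4-\eps}$ on $J$. By \eqref{16}, the terms with $n\geq2$ contribute $O(1)$ there. Hence every $f\in\mathcal{B}_{k}$ satisfies
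\begin{align*}
|F(z)|\gg k^{1/4-\eps}\qquad(z\in J).
\end{align*}
A single point of $J$ therefore shows that the exponent $p/4$ in \eqref{1} cannot be lowered for any eigenform. Summing the squares over $\mathcal{B}_{k}$ gives $S_{k}\gg k^{3/2-\eps}$ on $J$. Since $\muh(J)\asymp k^{-3/2}$, we have $\mu_{k}(J)\gg k^{-1-\eps}$. This proves the lower bound in \eqref{2}.
\end{nn}

\begin{nn}\label{7.3}
\textbf{The range of $p$.}
For $p\geq2$, H\"older's inequality gives $\int_{M}|F|^{p}\,\muh\gg1$. By Corollary~\ref{7.1}, the bound \eqref{1} is therefore false for $2\leq p<4$, and for $p=4$ it implies $\|F\|_{4}\ll k^{\eps}$. Conversely, $\|F\|_{4}\ll k^{\eps}$ gives \eqref{1} with $p=4$: use \eqref{3} below height $k^{1/4}$ and Proposition~\ref{4.2} above it.

In the same way, the $L^{4}$-bound of \cite{BKY} gives $\sum_{z\in Z}|F(z)|^{4}\ll k^{4/3+\eps}$. Interpolating with Theorem~\ref{5.1}, we obtain for every eigenform and every separated set
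\begin{align*}
\sum_{z\in Z}|F(z)|^{p}\ll k^{p/4+(12-p)/24+\eps}\qquad(4\leq p\leq12).
\end{align*}
\end{nn}

\end{document}
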